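\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem-intro}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\KG}{\mathsf{P}}
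\newcommand{\So}{\mathsf{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\vol}{\,\mathrm{vol}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\begin{center}
{\Large\bf LIGHT ECHOES AND THE STABILITY OF F-LOCALITY\\[3mm] ON SPACETIMES WITH CLOSED TIMELIKE CURVES}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A spacetime is F-quantum compatible if it carries a quantized Klein--Gordon field with the usual commutation relations near every point. Kay's question whether this property survives perturbations of a metric with closed timelike curves is studied in every dimension $d\geq 3$. Call an event an \emph{echo point} if light emitted there can return to it after one reflection. It is shown that a generic metric with an echo point is not F-quantum compatible. In particular, generic compactly supported perturbations destroy the compatibility of the four-dimensional spacelike cylinder. In the opposite direction, it is shown that every embedded closed timelike curve has a neighbourhood which stays compatible, and carries Hadamard states, under all small perturbations. For the tube of radius $R$ in the spacelike cylinder of period $T$, the transition between the two behaviours occurs at $R=T/4$.
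\end{abstract}

\tableofcontents

\section{Introduction}

The quantization of a linear field on a globally hyperbolic spacetime rests on the causal propagator, which fixes the commutator of any two field operators. No such propagator is available in the presence of closed timelike curves. Every point still has globally hyperbolic neighbourhoods, however, and Kay \cite{Kay92} proposed to require the usual commutation relations in at least one of them. A field algebra with this property is called \emph{F-local}, and a spacetime which admits one is called \emph{F-quantum compatible}. It is natural to ask to what extent this local requirement forbids closed timelike curves, as Hawking's chronology protection conjecture \cite{Haw} would suggest.

Kay, Radzikowski and Wald \cite{KRW} proved that F-locality fails at compactly generated Cauchy horizons. Their obstruction is a null geodesic which comes back close to itself. It is absent on the \emph{spacelike cylinder}, the quotient of Minkowski spacetime by a time translation. In dimensions two and four this spacetime is in fact compatible, by work of Kay \cite{Kay92} and of Fewster and Higuchi \cite{FH}. Since these constructions depend on translation invariance, Kay \cite[Section 4]{Kay97} asked whether compatibility is stable under perturbations of the metric, and raised the possibility that F-locality generically excludes essentially all chronology violating spacetimes. For the spacelike cylinder we know of two earlier results: (I) in dimension two, Fewster \cite{Few} proved generic incompatibility for massive fields, by exchanging the roles of space and time; (II) in higher dimension, Fewster, Higuchi and Kay found special conformal perturbations, invariant under spatial translations, which admit no F-local algebra \emph{with the same invariance}. The second result is announced in \cite{Kay97}.\medskip

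In this paper we work in any dimension $d\geq3$, with any mass and curvature coupling, and we impose no symmetry on the metric or on the algebra. The relevant geometric notion turns out to be the following. An event $q$ is an \emph{echo point} if there are an event $p\neq q$, a future-directed null geodesic from $q$ to $p$, and a future-directed null geodesic from $p$ to $q$. As in \cite{KRW,Few}, compatibility is understood to include a mild continuity requirement (Definition \ref{def:comp}).

\begin{theorem-intro}[Theorem \ref{thm:nogo}]
On any manifold of dimension $d\geq 3$, the F-quantum compatible metrics which have an echo point form a meagre set in the $C^\infty$ topology.
\end{theorem-intro}

The idea of the proof is to send one wave packet along each of the two null geodesics. The packets meet twice, so F-locality prescribes their commutator twice, once at $p$ and once at $q$. At $q$ one packet is about to arrive while the other has just left. A small change of the metric at $q$ therefore lies between them. It alters the commutator computed at $q$, by an amount which we read off from a M\o ller operator, but it does not affect the propagation of either packet to or from $p$. A Baire category argument turns this discrepancy into non-existence.

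The perturbations can be confined to any neighbourhood of the echo point. This answers Kay's question for the spacelike cylinder, and for two large classes of spacetimes besides.

\begin{theorem-intro}[Corollaries \ref{cor:cyl} and \ref{cor:generic}]
The following facts hold in every dimension $d\geq3$.
\begin{itemize}
\item[(1)] Let $K$ be a compact subset of the spacelike cylinder with non-empty interior. A generic small perturbation of the metric supported in $K$ is not F-quantum compatible. Unless the field is conformally invariant, the same is true among conformal perturbations.
\item[(2)] The F-quantum compatible metrics which have both a closed timelike curve and a globally hyperbolic covering form a meagre set.
\item[(3)] On a compact manifold, a generic Lorentzian metric is not F-quantum compatible.
\end{itemize}
\end{theorem-intro}

One might expect any closed timelike curve to have the same effect as an echo point. Our last result shows that this is false, even if Hadamard states are required. To our knowledge it gives the first chronology violating spacetimes whose compatibility is stable under general perturbations of the metric.

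\begin{theorem-intro}[Corollary \ref{cor:ctc} and Theorem \ref{thm:threshold}]
Every embedded closed timelike curve has a neighbourhood which is F-quantum compatible, with a quasifree Hadamard state, for all metrics $C^1$-close to the given one. Moreover, let $\M_R$ be the tube $|\bx|<R$ in the spacelike cylinder of period $T$, and consider metrics $g$ on the cylinder close to the flat one.
\begin{itemize}
\item[(1)] If $R<T/4$, then $(\M_R,g)$ is F-quantum compatible, with a quasifree Hadamard state, for every such $g$.
\item[(2)] If $R>T/4$, then $(\M_R,g)$ is not F-quantum compatible for generic such $g$.
\end{itemize}
\end{theorem-intro}

The plan of the paper is the following. Section \ref{sec:prelim} recalls F-locality and introduces echo points. Section \ref{sec:nogo} proves Theorems 1 and 2. Section \ref{sec:exist} constructs F-local algebras and Hadamard states on tubes and proves Theorem 3. Section \ref{sec:concl} lists what remains open.

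\subsection*{General notation and conventions}
\begin{itemize}
\item[-] A spacetime $(\M,g)$ is a connected, time-oriented, smooth Lorentzian manifold without boundary, of dimension $d=n+1\geq 3$ and signature $(-,+,\dots,+)$. The Minkowski metric on $\RR^d\ni(t,\bx)$ is denoted by $\eta$. For causality theory we refer to \cite{ON}.
\item[-] The constants $m\geq0$ and $\xi\in\RR$ are fixed, and $\KG=\KG_g:=-\Box_g+m^2+\xi\,\Scal_g$. The field is \textbf{conformally invariant} if $m=0$ and $\xi=\xi_d:=\frac{d-2}{4(d-1)}$.
\item[-] A family of smooth functions depending on $\lambda\geq1$ is $O(\lambda^{-\infty})$ if, on compact sets, each of its $C^r$ norms decays faster than any power of $\lambda$. A family in $C_c^\infty(U)$ is \textbf{tempered} if it is supported in a fixed compact subset of $U$ and each of its $C^r$ norms grows at most polynomially.
\item[-] $\cC$ is the set of all $(x,k;y,-k')$ such that $k$ and $k'$ are non-zero covectors which are cotangent to one null geodesic of $\M$, at $x$ and $y$, and parallel along it. $\cC^+$ is the part of $\cC$ where $k^\sharp$ is future-directed.
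\item[-] A set is \textbf{meagre} if it is a countable union of nowhere dense sets. A property is \textbf{generic} if it holds outside a meagre set.
\end{itemize}

\section{F-locality and echo points}\label{sec:prelim}

This section has two purposes. We first express F-locality in terms of bisolutions of the field equation, and we then give geometric criteria for the existence of echo points.

\subsection{Preliminaries on Green operators}

On a globally hyperbolic spacetime, $\KG$ has unique Green operators $\G^\pm$ with $\supp\G^\pm f\subset J^\pm(\supp f)$. They are formal adjoints of each other and extend continuously to compactly supported distributions. On an open causally convex subset they restrict to the Green operators of that subset \cite{BGP}. The \textbf{causal propagator} is
\[
\Delta(h,f):=\int h\,(\G^--\G^+)f\vol_g .
\]
It satisfies $\WF(\Delta)=\cC$. The wavefront set of the kernel of $\G^\pm$ consists of the conormal bundle of the diagonal and of the part of $\cC$ where $x\in J^\pm(y)$ \cite{DH,Rad}.

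If the light cones of a time-oriented metric are contained in those of a globally hyperbolic metric, then the former is globally hyperbolic too and inherits the spacelike Cauchy hypersurfaces of the latter; see \cite[Section 2.2]{MMV}. We shall mostly use this in the following form.

\begin{definition}
A metric $g$ on $\RR^d$ is \textbf{tame} if the Euclidean operator norm of $g-\eta$ is everywhere less than $1/2$. It is time-oriented by $\partial_t$.
\end{definition}

The cones of a tame metric lie inside those of $-4dt^2+d\bx^2$. Hence tame metrics form a convex set of globally hyperbolic metrics. For all of them the level sets of $t$ are Cauchy hypersurfaces, and the \textbf{double cones} $\{|\bx-\bx_0|+2|t-t_0|<a\}$ are causally convex.

\subsection{F-local algebras and bisolutions}

\begin{definition}\label{def:comp}
Let $\mathcal A$ be a unital $*$-algebra generated by elements $\Phi(f)$, depending linearly on $f\in C_c^\infty(\M)$, such that $\Phi(f)^*=\Phi(\bar f)$ and $\Phi(\KG f)=0$. It is \textbf{F-local} if every point has an open neighbourhood $N$, globally hyperbolic in its own right, such that
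\[
[\Phi(h),\Phi(f)]=i\Delta_N(h,f)\,1\qquad\text{for all }h,f\in C_c^\infty(N).
\]
The spacetime is \textbf{F-quantum compatible} if it admits an F-local algebra with a linear functional $\omega$ such that $\omega(1)=1$ and $\omega_2(h,f):=\omega(\Phi(h)\Phi(f))$ is a distribution on $\M\times\M$. If in addition $\omega$ is positive and $\WF(\omega_2)=\cC^+$, then $\omega$ is a \textbf{Hadamard state}.
\end{definition}

\begin{remark}
The usual field algebra of $N$ is simple, so it embeds in $\mathcal A$, as required in \cite{Kay92}. The functional $\omega$ does not appear in that original, purely algebraic, definition. Its existence follows both from the technical assumption of the Kay--Radzikowski--Wald theorem (see \cite[Section 4]{Kay97}) and from the topological assumptions of \cite{Few}.
\end{remark}

\begin{definition}
A distribution $\Gamma$ on $\M\times\M$ is a \textbf{bisolution} if $\Gamma(\KG h,f)=\Gamma(h,\KG f)=0$ for all $h,f$. It is \textbf{F-local} if every point has a globally hyperbolic open neighbourhood $N$ such that $\Gamma=\Delta_N$ on $N\times N$.
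\end{definition}

We write $\omega_2^T(h,f):=\omega_2(f,h)$, and say that $\omega_2$ is of \textbf{positive type} if $\omega_2(\bar f,f)\geq0$ for all $f$.

\begin{lemma}[cf.\ \cite{FH,Few}]\label{lem:bisol}
An F-quantum compatible spacetime has an F-local bisolution. Conversely, let $\omega_2$ be a bisolution of positive type such that $\Gamma:=-i(\omega_2-\omega_2^T)$ is F-local. Then there is an F-local algebra with a quasifree state whose two-point function is $\omega_2$.
\end{lemma}
\begin{proof}
For the first claim take $-i(\omega_2-\omega_2^T)$. For the second, $\Gamma$ is a real antisymmetric form on the real test functions modulo the range of $\KG$. The associated CCR algebra is F-local. Positive type is the standard condition under which Wick's formula extends $\omega_2$ to a state on it.
\end{proof}

\subsection{Echo points}

\begin{definition}\label{def:echo}
A point $q\in\M$ is an \textbf{echo point} if there are a point $p\neq q$ and future-directed null geodesic segments $\gamma_1$ from $p$ to $q$ and $\gamma_2$ from $q$ to $p$. After shortening the segments, we always assume that each meets $q$ only at an endpoint. The echo point is \textbf{transverse} if such segments can be chosen with non-parallel tangents at $q$.
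\end{definition}

\begin{examples}\label{ex:echo}
\leavevmode
\begin{itemize}
\item[(1)] If a null geodesic passes twice through $q$, then $q$ is an echo point: take for $p$ an intermediate point different from $q$.
\item[(2)] On the \textbf{spacelike cylinder} $((\RR/T\ZZ)\times\RR^n,\eta)$, every point $q=(t,\bx)$ is a transverse echo point, with $p=(t+T/2,\,\bx+(T/2)\mathbf e_1)$. No null geodesic of this spacetime meets itself.
\end{itemize}
\end{examples}

\begin{proposition}\label{prop:cover}
If $(\M,g)$ has a globally hyperbolic covering, then every point on a closed timelike curve is an echo point.
\end{proposition}
\begin{proof}
Such a point $q$ has lifts $\tilde q,\tilde q'$ with $\tilde q\in I^-(\tilde q')$. A future-inextendible null geodesic starting at $\tilde q$ cannot stay in the compact set $J^+(\tilde q)\cap J^-(\tilde q')$. Hence it reaches a point $\tilde p\neq\tilde q$ of $\partial I^-(\tilde q')=J^-(\tilde q')\setminus I^-(\tilde q')$. If $\tilde p$ projects to $q$, we are in the situation of Examples \ref{ex:echo}\,(1). Otherwise $\tilde p\neq\tilde q'$, so a future-directed null geodesic joins $\tilde p$ to $\tilde q'$, and we project the two segments to $\M$.
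\end{proof}

The next criterion is a variant of the argument of \cite{KRW}.

\begin{proposition}\label{prop:compact}
A compact spacetime with an F-local bisolution $\Gamma$ has an echo point.
\end{proposition}
\begin{proof}
Let $\gamma$ be an inextendible null geodesic and put $k=\dot\gamma^\flat$. Choose parameters $s_j$ tending to the future end of its domain such that $\gamma(s_j)$ converges. Let $N$ be a globally hyperbolic neighbourhood of the limit on which $\Gamma=\Delta_N$. We may assume that $\gamma(s_j)\in N$ for all $j$. Let $I$ be the component of $\gamma^{-1}(N)$ containing $s_1$. An inextendible causal curve of $N$ eventually leaves each compact subset of $N$ for good, so some $s_j$ lies outside $I$.

The point $(\gamma(s),k(s);\gamma(s_1),-k(s_1))$ belongs to $\WF(\Gamma)$ for $s=s_1$. By propagation of singularities in the first variable \cite[Theorem 26.1.1]{Hor}, it does so for every $s$. For $s=s_j$ it therefore belongs to $\WF(\Delta_N)$, which forces $\gamma(s_j)\in\gamma(I)$. Thus $\gamma$ passes twice through one point.
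\end{proof}

\section{Generic failure of F-locality}\label{sec:nogo}

We now prove that echo points generically exclude F-local fields. The scheme, in which Baire's theorem yields an a priori estimate that approximate solutions then violate, goes back to the non-solvability results of Lewy \cite{Lewy} and H\"ormander \cite{Hor60}.

\begin{notation}
Fix a spacetime $(\M_0,g_0)$, a future-directed timelike vector field $X$, a closed set $K\subset\M_0$ and a connected open set $\M\subset\M_0$. The basic case is $K=\M=\M_0$. Let $\cG_K$ be the set of Lorentzian metrics on $\M_0$ which equal $g_0$ outside $K$ and for which $X$ is timelike. They are time-oriented by $X$. Let $\cG_K^{\rm conf}\subset\cG_K$ consist of the metrics conformal to $g_0$. We use either the weak (compact-open) or the Whitney $C^\infty$ topology. The two agree if $K$ is compact. In either topology $\cG_K$ and $\cG_K^{\rm conf}$ are Baire spaces (cf.\ \cite[Chapter 2, \S4]{Hir}), so generic properties hold on dense sets.
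\end{notation}

\begin{theorem}\label{thm:nogo}
\leavevmode
\begin{itemize}
\item[(1)] The metrics $g\in\cG_K$ such that $(\M,g)$ is F-quantum compatible and has an echo point in the interior of $K$ form a meagre subset of $\cG_K$.
\item[(2)] Suppose that the field is not conformally invariant and that $(\M,g_0)$ has a transverse echo point in the interior of $K$. Then the metrics $g\in\cG_K^{\rm conf}$ such that $(\M,g)$ is F-quantum compatible form a meagre subset of $\cG_K^{\rm conf}$.
\end{itemize}
\end{theorem}

We prove both parts together, writing $\cG$ for $\cG_K$ or $\cG_K^{\rm conf}$.

\subsection{F-locality with uniform bounds}

The neighbourhoods in the definition of F-locality depend on the metric. Convex interpolation with $\eta$ lets us replace them by countably many fixed ones.

Fix a smooth function $\psi:\RR^d\to[0,1]$ with compact support in $\{|x|<2\}$ and equal to $1$ on $\{|x|\leq1\}$. Consider the charts obtained by composing a member of a fixed countable atlas of $\M$ with an invertible affine map with rational coefficients. A \textbf{patch} $c$ consists of such a chart whose image contains $\{|x|\leq2\}$, together with an open ball $U_c\subset\{|x|<1\}$ of rational centre and radius. We regard $U_c$ as a subset of $\M$. There are countably many patches.

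A metric $g\in\cG$ is \textbf{adapted} to $c$ if, on $\{|x|\leq2\}$, we have $|g-\eta|<1/2$ and $\partial_t$ is future-directed. This is an open condition. In that case
\[
g^c:=\psi g+(1-\psi)\eta
\]
is a tame metric on $\RR^d$, and we denote its causal propagator by $\Delta_g^c$.

\begin{lemma}\label{lem:patch}
Let $\Gamma$ be an F-local bisolution on $(\M,g)$ and let $q\in\M$. There is a patch $c$ such that $q\in U_c$, $g$ is adapted to $c$, and $\Gamma=\Delta_g^c$ on $U_c\times U_c$.
\end{lemma}
\begin{proof}
Here we first enlarge the supply of patches slightly, so that they can be arbitrarily small. From now on a patch also carries a rational scale $a_c>0$, and in the definitions above $\psi(x)$, $\{|x|\leq 2\}$ and $\{|x|<1\}$ are replaced by $\psi(x/a_c)$, $\{|x|\leq2a_c\}$ and $\{|x|<a_c\}$.

Choose the linear part of the chart so that $|g-\eta|<1/2$ and $\partial_t$ is future-directed at $q$. Then choose $a_c$ small and the translation so that $g$ is adapted and $q\in U:=\{|x|<a_c\}$. Let $N\ni q$ be globally hyperbolic with $\Gamma=\Delta_N$ on $N\times N$. By strong causality there are connected open sets $q\in V'\subset V\subset N\cap U$ such that $V$ is causally convex in $N$ and $V'$ is causally convex in $(\RR^d,g^c)$. A causal curve of $N$ with endpoints in $V'$ stays in $V$, so it is $g^c$-causal and stays in $V'$. Thus $\Delta_N$ and $\Delta^c_g$ both restrict to $\Delta_{V'}$. Take for $U_c$ a rational ball with $q\in U_c\subset V'$.
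\end{proof}

Fix an exhaustion $O_1\subset O_2\subset\cdots$ of $\M$ by relatively compact open sets, and define $C^k$ norms by means of an auxiliary Riemannian metric.

\begin{definition}\label{def:B}
Let $c,c'$ be patches and $j,k$ positive integers with $U_c\cup U_{c'}\subset O_j$. We denote by $\cB(c,c',j,k)$ the set of $g\in\cG$ which are adapted to $c$ and $c'$ and admit a bilinear form $\Gamma$ on $C_c^\infty(O_j)$ such that
\begin{itemize}
\item[(i)] $|\Gamma(h,f)|\leq k\|h\|_{C^k}\|f\|_{C^k}$;
\item[(ii)] $\Gamma(\KG_gh,f)=\Gamma(h,\KG_gf)=0$;
\item[(iii)] $\Gamma=\Delta_g^c$ on $U_c\times U_c$ and $\Gamma=\Delta_g^{c'}$ on $U_{c'}\times U_{c'}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:closed}
$\cB=\cB(c,c',j,k)$ is relatively closed in the open set of metrics adapted to $c$ and $c'$. Consequently $\cB\setminus\operatorname{int}\cB$ is nowhere dense in $\cG$.
\end{lemma}
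\begin{proof}
It suffices to prove closedness in the weak topology, which is the coarser one and is metrizable. Let $g_i\in\cB$, with forms $\Gamma_i$, converge to an adapted metric $g$. By (i) and Tychonoff's theorem, a subnet of $\Gamma_i$ converges pointwise to a bilinear form $\Gamma$ satisfying (i). By (i) and (ii),
\[
\Gamma_i(\KG_gh,f)=\Gamma_i((\KG_g-\KG_{g_i})h,f)\longrightarrow0,
\]
and likewise in the second entry, so $\Gamma$ satisfies (ii). The tame metrics $g_i^c$ are flat outside a fixed ball and converge smoothly to $g^c$. The energy estimate thus gives $\Delta^c_{g_i}(h,f)\to\Delta^c_g(h,f)$. The same holds for $c'$, and (iii) follows.
\end{proof}

\subsection{Transport of test functions along null geodesics}

We use Gaussian beams in the following form \cite[Section 2]{Ral}. Let $\gamma$ be an embedded null geodesic and $q$ a point on it. Near any compact segment of $\gamma$ containing $q$ there are functions
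\begin{equation}\label{eq:beam}
b_\lambda=e^{i\lambda\varphi}a_\lambda\qquad\text{with}\qquad \KG b_\lambda=O(\lambda^{-\infty}),
\end{equation}
where $\operatorname{Im}\varphi\geq0$, and $\varphi=0$ and $d\varphi=\dot\gamma^\flat$ along $\gamma$. The amplitudes are supported in an arbitrarily thin tube about $\gamma$, they satisfy $a_\lambda=a_0+O(\lambda^{-1})$ in $C^\infty$, and $a_0(q)=1$. The accuracy in \eqref{eq:beam} is obtained by solving the eikonal and transport equations to infinite order on $\gamma$ and applying Borel's lemma. By rescaling the affine parameter and taking complex conjugates, one may replace $\dot\gamma^\flat$ by any non-zero real multiple.

\begin{lemma}\label{lem:transport}
Let $g$ be adapted to a patch $c$, with time coordinate $t$, and let $q\in U_c$. Let $\gamma$ be a future-directed null geodesic segment from $p\neq q$ to $q$ which meets $q$ only at its endpoint, and let $\alpha$ be a non-zero real multiple of $\dot\gamma^\flat$ at $q$. Let $O\supset\gamma\cup U_c$ be open and let $U'\subset O$ be an open neighbourhood of $p$. Then there are tempered families
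\[
f_\lambda\in C_c^\infty(U_c\cap\{t<t(q)\}),\qquad f'_\lambda\in C_c^\infty(U'),\qquad w_\lambda\in C_c^\infty(O\setminus\{q\})
\]
with the following properties.
\begin{itemize}
\item[(1)] $\KG w_\lambda=f'_\lambda-f_\lambda+O(\lambda^{-\infty})$.
\item[(2)] Let $u_\lambda:=\G^+f_\lambda$, computed for $g^c$. For every $l\geq0$ we have $\nabla^lu_\lambda=O(\lambda^l)$ on a fixed neighbourhood of $q$, and $\nabla^lu_\lambda(q)=(i\lambda\alpha)^{\otimes l}+O(\lambda^{l-1})$.
\end{itemize}
For a future-directed segment from $q$ to $p$ the same holds with $\{t>t(q)\}$ and $\G^-$.
\end{lemma}
\begin{proof}
Let $\gamma(0)=p$ and $\gamma(1)=q$, and prolong $\gamma$ slightly. Since $\gamma$ may intersect itself, we work in an immersed tube. Choose a local diffeomorphism $\iota(s,y)$ from a neighbourhood of $[0,1]\times\{0\}$ in $\RR\times\RR^n$ into $O$, with $\iota(s,0)=\gamma(s)$, and pull back the metric. The push-forward $\iota_*$ of compactly supported functions, given by summing over preimages, commutes with $\KG$.

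Choose first $\delta>0$ and then a closed ball $Y\subset\RR^n$ about $0$, so small that
\begin{itemize}
\item[-] $\iota([-\delta,0]\times Y)\subset U'$ and $q\notin\iota([-\delta,1-\delta]\times Y)$;
\item[-] $\iota$ embeds $[1-2\delta,1+2\delta]\times Y$ in $U_c$;
\item[-] $t\circ\iota<t(q)$ on $[1-2\delta,1-\delta]\times Y$, and $t\circ\iota>t(q)$ on $[1+\delta,1+2\delta]\times Y$.
\end{itemize}
Let $b_\lambda$ be a beam along the axis, supported in $\{y\in Y\}$, with $d\varphi=\iota^*\alpha$ and $a_0=1$ at $(1,0)$. Let $\theta_0,\theta_1,\theta_2$ be smooth functions of $s$ which pass from $0$ to $1$ within $[-\delta,0]$, $[1-2\delta,1-\delta]$ and $[1+\delta,1+2\delta]$ respectively. Put
\[
f'_\lambda:=\iota_*[\KG,\theta_0]b_\lambda,\qquad f_\lambda:=\iota_*[\KG,\theta_1]b_\lambda,\qquad w_\lambda:=\iota_*\big((\theta_0-\theta_1)b_\lambda\big).
\]
These families have the stated supports, and (1) follows from \eqref{eq:beam}.

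Next put $z_\lambda:=\iota_*((\theta_1-\theta_2)b_\lambda)$ and $f''_\lambda:=\iota_*[\KG,\theta_2]b_\lambda$. Both lie in $C_c^\infty(U_c)$, and $\KG z_\lambda=f_\lambda-f''_\lambda+O(\lambda^{-\infty})$. Applying $\G^+$ gives $z_\lambda=u_\lambda-\G^+f''_\lambda+O(\lambda^{-\infty})$. Since $f''_\lambda$ is supported in $\{t>t(q)\}$, the function $\G^+f_\lambda''$ vanishes on a fixed neighbourhood of $q$. Hence $u_\lambda=b_\lambda\circ\iota^{-1}+O(\lambda^{-\infty})$ near $q$, which proves (2). The last assertion follows by reversing time.
\end{proof}

\subsection{M\o ller operators and the variation of the commutator}

For smooth functions $u,v$ define the symmetric tensor
\begin{equation}\label{eq:Theta}
\begin{split}
\Theta_{ab}[u,v]:={}&-\nabla_{(a}u\,\nabla_{b)}v+\tfrac12g_{ab}\big(\nabla^eu\,\nabla_ev+(m^2+\xi\,\Scal)uv\big)\\
&+\xi\big(\nabla_a\nabla_b-g_{ab}\Box-\Ric_{ab}\big)(uv).
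\end{split}
\end{equation}
Up to sign, it is the polarized stress-energy tensor. If $\KG u=\KG v=0$, then $\Box(uv)=2\nabla^eu\nabla_ev+2(m^2+\xi\,\Scal)uv$, and therefore
\begin{equation}\label{eq:trace}
g^{ab}\Theta_{ab}[u,v]=(d-1)(\xi_d-\xi)\,\Box(uv)+m^2uv .
\end{equation}

\begin{lemma}\label{lem:moller}
Let $g$ be a tame metric and $W\subset\RR^d$ a closed ball. There are $\varepsilon,C>0$ with the following property. Let $f,h$ be test functions with $\max_{\supp f}t<\min_Wt$ and $\max_Wt<\min_{\supp h}t$, and put $u=\G^+_gf$, $v=\G_g^-h$. Then, for every real symmetric tensor field $\kappa$ supported in $W$ with $\|\kappa\|_{C^2}<\varepsilon$,
\[
\Big|\Delta_{g+\kappa}(h,f)-\Delta_g(h,f)-\int\kappa^{ab}\Theta_{ab}[u,v]\vol_g\Big|\leq C\,\|\kappa\|_{C^2}^2\|u\|_{C^2(W)}\|v\|_{C^2(W)} .
\]
\end{lemma}
\begin{proof}
For small $\varepsilon$ the metric $g':=g+\kappa$ is tame. Write $\mathrm{vol}_{g'}=\varrho\vol_g$ and $\D:=\varrho\KG_{g'}-\KG_g$. The operator $\D$ is formally selfadjoint for $\mathrm{vol}_g$, and its coefficients are supported in $W$ and bounded by $C\|\kappa\|_{C^2}$. The function $u':=\G^+_{g'}f$ vanishes at early times and solves $(\KG_g+\D)u'=f$. Hence
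\[
u=(\Id+\G^+_g\D)\,u'.
\]
The operator on the right is the inverse M\o ller operator, in the form given in \cite[Proposition 4.1]{MMV}. On $\supp h$ the two volume forms agree and $\G^-f$ vanishes for both metrics. Thus
\begin{equation}\label{eq:born}
\begin{split}
\Delta_{g'}(h,f)-\Delta_g(h,f)&=\int h\,(u-u')\vol_g=\int v\,\D u'\vol_g\\
&=\int v\,\D u\vol_g+\int(\D v)(u'-u)\vol_g .
\end{split}
\end{equation}
Since $\varrho\KG_{g'}(u'-u)=-\D u$ and $u'-u$ vanishes before $W$, the energy estimate gives $\|u'-u\|_{L^2(W)}\leq C\|\D u\|_{L^2}$, uniformly for $\|\kappa\|_{C^2}<\varepsilon$. So the last term of \eqref{eq:born} obeys the asserted bound.

After an integration by parts, $\int v\,\D u\vol_g$ is the difference between the values at $g'$ and at $g$ of
\[
\int_W\big(g^{ab}\partial_au\,\partial_bv+(m^2+\xi\,\Scal_g)uv\big)\vol_g .
\]
The integrand depends smoothly on the $2$-jet of the metric. The first variations of $g^{ab}$, $\mathrm{vol}_g$ and $\Scal_g$ are
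\[
-\kappa^{ab},\qquad\tfrac12(\operatorname{tr}\kappa)\vol_g,\qquad -\kappa^{ab}\Ric_{ab}+\nabla_a\nabla_b\kappa^{ab}-\Box\operatorname{tr}\kappa .
\]
Integrating by parts again, the linear term is $\int\kappa^{ab}\Theta_{ab}[u,v]\vol_g$. The Taylor remainder is at most $C\|\kappa\|^2_{C^2}\|u\|_{C^1(W)}\|v\|_{C^1(W)}$.
\end{proof}

\subsection{The obstruction at an echo point}

The following proposition is the heart of the argument.

\begin{proposition}\label{prop:key}
Let $g\in\cB=\cB(c,c',j,k)$. Suppose that $(\M,g)$ has an echo point $q\in U_c\cap\operatorname{int}K$ such that, in Definition \ref{def:echo}, $p\in U_{c'}$ and $\gamma_1\cup\gamma_2\subset O_j$. If $\cG=\cG_K^{\rm conf}$, suppose also that the field is not conformally invariant and that $\gamma_1,\gamma_2$ have non-parallel tangents at $q$. Then $g\notin\operatorname{int}\cB$.
\end{proposition}
\begin{proof}
Let $U'$ be a double cone about $p$ in the chart of $c'$, with closure in $U_{c'}\setminus\{q\}$. Let $\alpha$ and $\beta$ be non-zero real multiples of $\dot\gamma_1^\flat$ and $\dot\gamma_2^\flat$ at $q$, to be fixed in Step 2. We apply Lemma \ref{lem:transport} with $O=O_j$. For $(\gamma_1,\alpha)$ it yields families $f_\lambda,f'_\lambda,w_\lambda$, and for $(\gamma_2,\beta)$ it yields families $h_\lambda,h'_\lambda,\tilde w_\lambda$. Put $u_\lambda=\G^+f_\lambda$ and $v_\lambda=\G^-h_\lambda$, both computed for $g^c$.

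Choose a closed coordinate ball $W\subset U_c\cap\operatorname{int}K$ about $q$ which, for all $\lambda$, is disjoint from $U'$, $\supp w_\lambda$ and $\supp\tilde w_\lambda$, and lies strictly between $\supp f_\lambda$ and $\supp h_\lambda$ in coordinate time. We take $W$ so small that the bounds of Lemma \ref{lem:transport}\,(2) hold on it.

Assume that $g\in\operatorname{int}\cB$. Then there are $r\geq2$ and $\varepsilon>0$ such that $g+\kappa\in\cB$ for every real symmetric $\kappa$ supported in $W$ with $\|\kappa\|_{C^r}<\varepsilon$. In the conformal case we restrict to $\kappa$ pointwise proportional to $g$. Call these tensors \emph{admissible}.\medskip

\noindent\emph{Step 1: the commutator is almost independent of $\kappa$.} Let $\kappa$ be admissible and let $\Gamma$ be a form as in Definition \ref{def:B} for $g+\kappa$. Since $\kappa$ vanishes near $\supp w_\lambda$, we have $f_\lambda'-f_\lambda=\KG_{g+\kappa}w_\lambda+O(\lambda^{-\infty})$, with a remainder independent of $\kappa$. The analogous identity holds for $h'_\lambda-h_\lambda$. All families are tempered, so (i) and (ii) give
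\[
\Gamma(h_\lambda,f_\lambda)-\Gamma(h'_\lambda,f'_\lambda)=\Gamma(h_\lambda-h'_\lambda,f_\lambda)+\Gamma(h'_\lambda,f_\lambda-f'_\lambda)=O(\lambda^{-\infty}),
\]
uniformly in $\kappa$. By (iii), the left-hand side equals $\Delta^c_{g+\kappa}(h_\lambda,f_\lambda)-\Delta^{c'}_{g+\kappa}(h'_\lambda,f'_\lambda)$. The second term does not depend on $\kappa$, because $U'$ is causally convex for every tame metric and $\kappa=0$ on $U'$. Subtracting the same relation for $\kappa=0$, we obtain
\begin{equation}\label{eq:rigid}
\sup_{\kappa\text{ admissible}}\big|\Delta^c_{g+\kappa}(h_\lambda,f_\lambda)-\Delta^c_g(h_\lambda,f_\lambda)\big|=O(\lambda^{-\infty}).
\end{equation}

\noindent\emph{Step 2: the two beams couple to the metric.} We claim that $\alpha$, $\beta$ and a real symmetric tensor field $e$ near $q$ can be chosen, with $e=g$ in the conformal case, so that $\vartheta_\lambda:=e^{ab}\Theta_{ab}[u_\lambda,v_\lambda]$ satisfies
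\begin{equation}\label{eq:lower}
\liminf_{\lambda\to\infty}|\vartheta_\lambda(q)|>0 .
\end{equation}
Let $\alpha\odot\beta$ denote the symmetrized tensor product and $\langle\alpha,\beta\rangle:=g^{ab}\alpha_a\beta_b$. By \eqref{eq:Theta} and Lemma \ref{lem:transport}\,(2), we have $\Theta[u_\lambda,v_\lambda](q)=\lambda^2\Theta_0+O(\lambda)$, where $\Theta_0$ is the real tensor
\[
\Theta_0=-\xi\,\alpha\otimes\alpha+(1-2\xi)\,\alpha\odot\beta+\big(2\xi-\tfrac12\big)\langle\alpha,\beta\rangle\,g-\xi\,\beta\otimes\beta .
\]
If $\xi\neq0$, then $\Theta_0\neq0$ once $\beta$ is sufficiently small compared with $\alpha$. If $\xi=0$, then $\Theta_0=\alpha\odot\beta-\frac12\langle\alpha,\beta\rangle g$. This is non-zero because $\alpha\odot\beta$ has rank $1$ or $2$, while $g$ has rank $d\geq3$. For $\cG=\cG_K$ it now suffices to choose $e$ with $e^{ab}(\Theta_0)_{ab}\neq0$ at $q$.

In the conformal case we have $\langle\alpha,\beta\rangle\neq0$, since $\alpha$ and $\beta$ are null and not parallel. Moreover $u_\lambda v_\lambda(q)=1+O(\lambda^{-1})$ and $\Box(u_\lambda v_\lambda)(q)=-2\lambda^2\langle\alpha,\beta\rangle+O(\lambda)$. So \eqref{eq:trace} gives \eqref{eq:lower} both when $\xi\neq\xi_d$ and when $\xi=\xi_d$, $m\neq0$.\medskip

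\noindent\emph{Step 3: the contradiction.} Fix a non-zero function $0\leq\chi\in C_c^\infty(\RR^d)$ and a number $\nu>\max\{4r,\,4d+20\}$. In the chart of $c$, put
\[
\kappa_\lambda(x):=\lambda^{-\nu}\chi\big(\lambda^4(x-q)\big)\,e(x).
\]
Then $\|\kappa_\lambda\|_{C^l}=O(\lambda^{4l-\nu})$, so $\kappa_\lambda$ is admissible for large $\lambda$. On $W$ we have $d\vartheta_\lambda=O(\lambda^3)$, and therefore $\vartheta_\lambda=\vartheta_\lambda(q)+O(\lambda^{-1})$ on $\supp\kappa_\lambda$. By \eqref{eq:lower} there is $c_0>0$ such that, for large $\lambda$,
\[
\Big|\int\kappa_\lambda^{ab}\,\Theta_{ab}[u_\lambda,v_\lambda]\vol_g\Big|\geq c_0\lambda^{-\nu-4d}.
\]
We apply Lemma \ref{lem:moller} to $g^c$, noting that $(g+\kappa_\lambda)^c=g^c+\kappa_\lambda$. The error is $O(\lambda^{2(8-\nu)+4})=o(\lambda^{-\nu-4d})$. Hence the left-hand side of \eqref{eq:rigid} is at least $\frac12c_0\lambda^{-\nu-4d}$ for large $\lambda$, a contradiction.
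\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Let $g$ belong to the set in (1) or in (2), and fix $q,p,\gamma_1,\gamma_2$ accordingly. In case (2) we use that unparametrized null geodesics are conformally invariant. By Lemma \ref{lem:bisol} there is an F-local bisolution $\Gamma$ on $(\M,g)$. Lemma \ref{lem:patch} provides patches $c$ at $q$ and $c'$ at $p$. Choose $j$ with $O_j\supset U_c\cup U_{c'}\cup\gamma_1\cup\gamma_2$. As $\Gamma$ has finite order on the compact set $\overline{O_j}\times\overline{O_j}$, we have $g\in\cB=\cB(c,c',j,k)$ for some $k$. By Proposition \ref{prop:key}, $g\in\cB\setminus\operatorname{int}\cB$. There are countably many such sets, and each is nowhere dense by Lemma \ref{lem:closed}.
\end{proof}

\subsection{Applications}

\begin{corollary}\label{cor:cyl}
Let $\M=\M_0$ be the spacelike cylinder, with $g_0=\eta$ and $X=\partial_t$, and let $K$ be compact with non-empty interior.
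\begin{itemize}
\item[(1)] In the open neighbourhood of $\eta$ formed by all $g\in\cG_K$ for which $dt$ is timelike, a generic metric is not F-quantum compatible.
\item[(2)] If the field is not conformally invariant, a generic metric in $\cG_K^{\rm conf}$ is not F-quantum compatible.
\end{itemize}
\end{corollary}
\begin{proof}
Let $g$ be as in (1). Since $K$ is compact, the cones of the lift of $g$ to $\RR^d$ lie in those of $-C^2dt^2+d\bx^2$ for some $C$, so the lift is globally hyperbolic. The orbits of $\partial_t$ are closed timelike curves. By Proposition \ref{prop:cover} every point is an echo point, and Theorem \ref{thm:nogo}\,(1) applies. Part (2) follows from Examples \ref{ex:echo}\,(2) and Theorem \ref{thm:nogo}\,(2).
\end{proof}

\begin{corollary}\label{cor:generic}
Let $K=\M=\M_0$. The F-quantum compatible metrics which have a closed timelike curve and a globally hyperbolic covering form a meagre subset of $\cG_K$. If $\M$ is compact, the set of all F-quantum compatible metrics is meagre.
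\end{corollary}
\begin{proof}
All these metrics have echo points, by Propositions \ref{prop:cover} and \ref{prop:compact} and Lemma \ref{lem:bisol}.
\end{proof}

\section{Stable F-locality near closed timelike curves}\label{sec:exist}

We turn to existence. In a narrow tube every light ray escapes long before it could go once around. We use this to switch off the causal propagator of the covering space within one period, without spoiling the field equation. The result can then be wrapped around the tube, as was done for the massless field in \cite{Kay92}, where Huygens' principle does the switching off.

\begin{notation}
Let $B_\rho\subset\RR^n$ be the open ball of radius $\rho$ about the origin, and let $\Z_\rho:=\RR\times B_\rho$. Given $T>0$ and $A\in O(n)$, put $\sigma(t,\bx):=(t+T,A\bx)$ and $\M_\rho:=\Z_\rho/\sigma$.
\end{notation}

\begin{theorem}\label{thm:exist}
Let $R>0$ and $T_0>4R$. There is $\varepsilon>0$, depending only on $R$, $T_0$ and $d$, with the following property. Let $T\geq T_0$, $A\in O(n)$, and let $g$ be a smooth $\sigma$-invariant metric on $\Z_{2R}$ with $\|g-\eta\|_{C^1(\Z_{2R})}<\varepsilon$. Then $(\M_R,g)$ has an F-local algebra with a quasifree Hadamard state.
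\end{theorem}

For the proof we fix numbers with
\[
R<\rho_1<\rho<2R,\qquad 2\rho<\tau_0<T_0/2 .
\]
We replace $g$ by $\psi g+(1-\psi)\eta$, where now $\psi\in C_c^\infty(B_{2R};[0,1])$ is a fixed radial function equal to $1$ on $B_\rho$. Thus $g$ becomes a tame $\sigma$-invariant metric on $\RR^d$, flat for $|\bx|\geq2R$, with $\|g-\eta\|_{C^1}=O(\varepsilon)$. The operators $\KG$, $\G^\pm$ and $\Delta$ refer to this metric.

\subsection{Null geodesics and unique continuation}

We need the following case of H\"ormander's uniqueness theorem \cite[Theorem 28.3.4]{Hor}; see also \cite[Section 2]{LL}. Let $\phi$ be a smooth real function. Assume that $d\phi(z)$ is non-zero and spacelike, and that the covariant Hessian of $\phi$ at $z$ is positive on non-zero null vectors. If a smooth solution of $\KG v=0$ near $z$ vanishes on $\{\phi>\phi(z)\}$, then it vanishes near $z$.

\begin{lemma}\label{lem:geom}
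If $\varepsilon$ is sufficiently small, the following facts hold.
\begin{itemize}
\item[(1)] Along every null geodesic $t\mapsto(t,\bx(t))$ the function $|\bx(t)|^2$ is convex, and any two times at which $|\bx(t)|\leq\rho$ differ by less than $\tau_0$.
\item[(2)] Let $I$ be an open interval of length greater than $\tau_0$. If a distribution $v$ on $I\times\RR^n$ solves $\KG v=0$ and is supported in $I\times\overline{B_\rho}$, then $v=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We have $|\bx'|^2=1+O(\varepsilon)$ and $\bx''=O(\varepsilon)$, with $\bx''=0$ for $|\bx|\geq2R$. Hence $(|\bx|^2)''\geq2(1-C\varepsilon)$. If $|\bx|\leq\rho$ at two times a distance $L$ apart, comparison with the midpoint gives $(1-C\varepsilon)L^2/4\leq\rho^2$. So $L<\tau_0$ for small $\varepsilon$.

(2) By (1), every null geodesic of $I\times\RR^n$ has points outside $\supp v$. Thus $v$ is smooth, by propagation of singularities. After a translation we may assume that $[-\tau_0/2,\tau_0/2]\subset I$. Fix $b\in(0,1)$ and $\delta>0$, depending only on $\rho$ and $\tau_0$, such that $b\tau_0^2/4>(\rho+3\delta)^2$. For $|\mathbf a|\leq3\delta$ put
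\[
\phi(t,\bx):=|\bx-\mathbf a|^2-bt^2 .
\]
Suppose that the maximum of $\phi$ on $\supp v\cap\{|t|\leq\tau_0/2\}$ is at least $\delta^2$. On $\supp v\cap\{|t|=\tau_0/2\}$ we have $\phi<0$, so the maximum is attained at a point $z$ with $|t|<\tau_0/2$. There
\[
\eta^{-1}(d\phi,d\phi)=4\big(|\bx-\mathbf a|^2-b^2t^2\big)\geq4\delta^2,
\]
and the flat Hessian of $\phi$ takes the value $2(1-b)>0$ on every $\eta$-null vector with unit time component. The derivatives of $\phi$ at $z$ are bounded in terms of $\rho$, $\tau_0$ and $\delta$. Hence, for small $\varepsilon$, the hypotheses of the uniqueness theorem hold for $g$, which contradicts $z\in\supp v$.

It follows that $\supp v\cap\{t=0\}\subset\{|\bx-\mathbf a|<\delta\}$. Using this for $\mathbf a=0$ and for some $\mathbf a$ with $|\mathbf a|=3\delta$, we see that $\supp v$ misses the Cauchy hypersurface $\{t=0\}$. So $v=0$.
\end{proof}

From now on $\varepsilon$ is fixed as in Lemma \ref{lem:geom}. In particular, the kernels of $\G^\pm$ and $\Delta$ are smooth at all pairs of points of $\Z_\rho$ whose times differ by at least $\tau_0$.

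\subsection{A right inverse with finite memory}

The next construction adapts Russell's forward and backward method from control theory \cite{Rus}.

\begin{proposition}\label{prop:Q}
Let $0<r<r'\leq\rho$. There are a number $r''\in(r,r')$, a compact interval $J\ni0$ of length $\tau\in(\tau_0,T/2)$, and a continuous linear map $\Q:C^\infty(\Z_{r'})\to C^\infty(\Z_{r'})$ such that
\begin{itemize}
\item[(1)] $\KG\Q f=f$ on $\Z_r$;
\item[(2)] $\Q$ commutes with $\sigma^*$ and with complex conjugation;
\item[(3)] $\Q f$ vanishes near $\{t=t_0\}$ whenever $f$ vanishes on $(t_0+J)\times\overline{B_{r''}}$.
\end{itemize}
\end{proposition}
\begin{proof}
We work with real functions and complexify at the end. Choose $\delta>0$ such that $T/\delta$ is an integer and $\tau:=\tau_0+5\delta<T/2$. Fix $r''\in(r,r')$ and a radial function $\zeta\in C_c^\infty(B_{r''};[0,1])$ equal to $1$ on $B_r$. We first treat sources in
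\[
\mathcal H:=L^2(I\times B_{r'},\mathrm{vol}_g),\qquad I:=(0,\tau_0+2\delta),
\]
extended by zero. Let $\theta_+(t)$ be smooth, equal to $1$ for $t\leq\tau_0+2\delta$ and to $0$ for $t\geq\tau_0+3\delta$. Let $\theta_-(t)$ be smooth, equal to $0$ for $t\leq\delta/2$ and to $1$ for $t\geq\delta$. Define
\[
\So f:=-\zeta[\KG,\theta_+]\G^+f,\qquad \K f:=-\zeta[\KG,\theta_-]\G^-\So f,\qquad \Q'f:=\theta_+\G^+f+\theta_-\G^-\So f .
\]
Since $\theta_+f=f$ and $\theta_-\So f=\So f$, we have
\[
\KG\Q'f=(f-\So f)+(\So f-\K f)=f-\K f\qquad\text{on }\Z_r .
\]
The distribution $\So f$ is supported in $[\tau_0+2\delta,\tau_0+3\delta]\times\supp\zeta$, and the kernel of $\G^-$ is smooth between this set and $[\delta/2,\delta]\times\supp\zeta$. Hence $\K$ maps $\mathcal H$ continuously to smooth functions supported in the latter set. In particular, $\K$ is a compact operator on $\mathcal H$.

The restrictions to $I\times B_{r'}$ of the functions $\KG u$, with $u\in C_c^\infty(I\times\RR^n)$, are dense in $\mathcal H$. Indeed, an element of $\mathcal H$ orthogonal to all of them extends by zero to a solution on $I\times\RR^n$, and so vanishes by Lemma \ref{lem:geom}\,(2). Approximate $\K$ in norm by an operator of finite rank, and then approximate a basis of its range by such restrictions. This gives a continuous finite rank map $\F:\mathcal H\to C_c^\infty(I\times\RR^n)$ with $\|\K-\KG\F\|_{\mathcal H\to\mathcal H}<1/2$.

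Put $\K':=\zeta(\K-\KG\F)$. This operator has norm less than $1/2$, and it maps $\mathcal H$ continuously to smooth functions supported in a fixed compact subset of $I\times B_{r'}$. Thus $(\Id-\K')^{-1}=\Id+\K'(\Id-\K')^{-1}$ acts continuously on $C_c^\infty(I\times B_{r'})$. On $\Z_r$ we have $\KG(\Q'+\F)f=f-\K'f$. Therefore
\[
\Q_0:=(\Q'+\F)(\Id-\K')^{-1}:C_c^\infty(I\times B_{r'})\to C^\infty(\RR^d)
\]
is continuous, $\KG\Q_0f=f$ on $\Z_r$, and $\supp\Q_0f\subset\{0\leq t\leq\tau_0+3\delta\}$.

Construct $\Q_j$ in the same way for the interval $I+j\delta$, for $0\leq j<T/\delta$. For the other $j\in\ZZ$ define $\Q_j$ by conjugation with powers of $\sigma^*$. Take a partition of unity $\vartheta_j(t)=\vartheta(t-j\delta)$ with $\vartheta\in C_c^\infty((0,2\delta))$, and set
\[
\Q f:=\sum_{j\in\ZZ}\Q_j(\vartheta_j\zeta f).
\]
The sum is locally finite, and (1)--(3) hold with $J=[-\tau_0-3\delta,2\delta]$.
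\end{proof}

Continuous linear operators on $C^\infty(\Z_{r'})$ act on smooth kernels in either variable, and operators acting on different variables commute. We indicate the variable by a subscript $x$ or $y$.

\subsection{Construction of the commutator}

Apply Proposition \ref{prop:Q} with $(r,r')=(\rho_1,\rho)$, and put $\delta_1:=\frac12(T/2-\tau)>0$. Let $\chi$ be a real, even, smooth function with $\chi(s)=0$ for $|s|\leq T/2-\delta_1$ and $\chi(s)=1$ for $|s|\geq T/2+\delta_1$. For a pair of points $(x,y)$ we write $s:=t(x)-t(y)$.

\begin{proposition}\label{prop:Gamma}
There is a real antisymmetric F-local bisolution $\Gamma$ on $\M_{\rho_1}$ whose lift to $\Z_{\rho_1}\times\Z_{\rho_1}$ equals
\begin{equation}\label{eq:wrap}
\sum_{j\in\ZZ}\big((1-\chi(s))\Delta\big)(\sigma^jx,y)
\end{equation}
up to a smooth kernel.
\end{proposition}
\begin{proof}
The operator $\Pi:=\Id-\Q\KG$ on $C^\infty(\Z_\rho)$ satisfies $\KG\Pi u=0$ on $\Z_{\rho_1}$. By Proposition \ref{prop:Q}\,(3),
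\begin{equation}\label{eq:Pi}
\KG u=0\ \text{ near }(t_0+J)\times B_\rho\qquad\Longrightarrow\qquad\Pi u=u\ \text{ near }\{t=t_0\}.
\end{equation}
Since $T/2-\delta_1>\tau_0$, the kernel $H_0:=\chi(s)\Delta$ is smooth on $\Z_\rho\times\Z_\rho$. Put $H:=\Pi_x\Pi_yH_0$. This is a smooth, real, antisymmetric bisolution on $\Z_{\rho_1}\times\Z_{\rho_1}$, invariant under $\sigma\times\sigma$.

Given $(x,y)$, consider all pairs of points with times in $(t(x)+J)\times(t(y)+J)$. Their time differences lie in $[s-\tau,s+\tau]$. If $|s|<\delta_1$, then $H_0=0$ near all these pairs, because $\delta_1+\tau=T/2-\delta_1$. If $|s|>T-\delta_1$, then $H_0=\Delta$ near all these pairs, because $T-\delta_1-\tau=T/2+\delta_1$. In both cases $H_0$ is a bisolution there, and \eqref{eq:Pi}, used in each variable, gives $H=H_0$ at $(x,y)$. Hence the bisolution $\tilde\Gamma:=\Delta-H$ on $\Z_{\rho_1}\times\Z_{\rho_1}$ satisfies
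\[
\tilde\Gamma=\Delta\quad\text{for }|s|<\delta_1,\qquad\qquad\tilde\Gamma=0\quad\text{for }|s|>T-\delta_1 .
\]
The locally finite sum $\Gamma(x,y):=\sum_j\tilde\Gamma(\sigma^jx,y)$ is real, antisymmetric and $\sigma$-invariant in each variable. It thus descends to a bisolution on $\M_{\rho_1}$. For $|s|<\delta_1$ only the term $j=0$ contributes, so $\Gamma=\Delta$ there. Small double cones are causally convex and project injectively, so $\Gamma$ is F-local. Finally, $\tilde\Gamma-(1-\chi(s))\Delta=H_0-H$ is smooth and vanishes for $|s|>T$, which gives \eqref{eq:wrap}.
\end{proof}

\subsection{Hadamard states}

We recall the results of Duistermaat and H\"ormander \cite[Theorems 6.5.3 and 6.6.2]{DH}, specialized to $\KG$; see also \cite{Rad,IS}. They do not require chronology. Suppose that no inextendible null geodesic of a spacetime stays in a compact set, and that the null geodesic segments with endpoints in any given compact set stay in a common compact set. Then:
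\begin{itemize}
\item[(a)] $\KG$ has parametrices $\E^+$ and $\E^-$, unique up to smooth kernels, whose wavefront sets consist of the conormal bundle of the diagonal and of the part of $\cC$ where $x$ comes after, respectively before, $y$ along the future-directed geodesic.
\item[(b)] There is a distribution $\omega_0$ of positive type such that $\WF(\omega_0)=\cC^+$ and $\omega_0-\omega_0^T-i(\E^--\E^+)$ is smooth. Up to a factor $\pm i$, it is the difference between a Feynman parametrix and $\E^-$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Lemma \ref{lem:geom}\,(1), the hypotheses above hold on $\M_{\rho_1}$. The same lemma shows that a null geodesic segment of $\RR^d$ with endpoints in a tube $\Z_r$ stays in $\Z_r$. The kernels of $\G^\pm$ are smooth on the part of $\Z_{\rho_1}\times\Z_{\rho_1}$ where $s\in\supp\chi$. Hence
\[
\sum_{j\in\ZZ}\big((1-\chi(s))\G^\pm\big)(\sigma^jx,y)
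\]
are parametrices on $\M_{\rho_1}$ as in (a). By (b) and \eqref{eq:wrap}, the kernel $\omega_0-\omega_0^T-i\Gamma$ is smooth.

Being of positive type, $\omega_0$ is Hermitian. So $\mu_0:=\frac12(\omega_0+\omega_0^T)$ is real and symmetric, and
\[
\omega_0=\mu_0+\tfrac i2\Gamma+S
\]
with $S$ smooth and Hermitian. The distributions $\KG_x\omega_0$ and $\KG_x\omega_0^T$ differ by a smooth kernel, and their wavefront sets lie in the disjoint sets $\cC^+$ and $\cC\setminus\cC^+$. So both are smooth, and so are $\KG_x\mu_0$ and $\KG_y\mu_0$. It remains to remove these smooth errors without losing positivity.

Let $\Q$ and $r''$ now be given by Proposition \ref{prop:Q} with $(r,r')=(R,\rho_1)$. The operator $\Q$ descends to $C^\infty(\M_{\rho_1})$. Let $L\subset\M_{\rho_1}$ be a compact neighbourhood of $\{|\bx|\leq r''\}$. There is a smooth real symmetric kernel $S'$ such that
\[
S'(\bar f,f)\geq S(\bar f,f)\qquad\text{whenever }\supp f\subset L .
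\]
To see this, embed a neighbourhood of $L$ in a closed Riemannian manifold with the same volume density near $L$, and cut off $S$ symmetrically outside $L\times L$. Expand it as $\sum S_{jl}\,e_j\otimes e_l$ in a real orthonormal basis of eigenfunctions of the Laplacian. The coefficients decay rapidly and $|S_{jl}|=|S_{lj}|$. Thus $\sum_j\big(\sum_l|S_{jl}|\big)e_j\otimes e_j$ is smooth and dominates $S$, and cutting it off again gives $S'$.

Put $\mu:=\mu_0+S'$. Then $\mu+\frac i2\Gamma$ is of positive type on test functions supported in $L$, and $\KG_x\mu$, $\KG_y\mu$ are smooth. Define
\[
\mu':=\mu-\Q_x\KG_x\mu-\Q_y\KG_y\mu+\Q_x\Q_y\KG_x\KG_y\mu,\qquad\omega_2:=\big(\mu'+\tfrac i2\Gamma\big)\big|_{\M_R\times\M_R}.
\]
The kernel $\mu'$ is real and symmetric, and it is a bisolution on $\M_R$ by Proposition \ref{prop:Q}\,(1). Therefore $\omega_2$ is a bisolution with $\omega_2-\omega_2^T=i\Gamma$. It differs from $\omega_0$ by a smooth kernel, so $\WF(\omega_2)=\cC^+$.

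To prove positivity, let $f\in C_c^\infty(\M_R)$. The functional $u\mapsto\int f\,\Q u\vol_g$ is a distribution $w$ supported in $\{|\bx|\leq r''\}$. Choose test functions $w_j$, supported in $L$, which converge to $w$ in a Sobolev space of negative order, and put $f_j:=f-\KG w_j$. Then $\Gamma(\bar f_j,f_j)=\Gamma(\bar f,f)$, while
\[
\mu(\bar f_j,f_j)=\mu(\bar f,f)-(\KG_x\mu)(\bar w_j,f)-(\KG_y\mu)(\bar f,w_j)+(\KG_x\KG_y\mu)(\bar w_j,w_j)\longrightarrow\mu'(\bar f,f),
\]
because the last three kernels are smooth. Hence $\omega_2(\bar f,f)=\lim_j(\mu+\frac i2\Gamma)(\bar f_j,f_j)\geq0$. Lemma \ref{lem:bisol} completes the proof.
\end{proof}

\subsection{Thin tubes and the critical radius}

\begin{corollary}\label{cor:ctc}
Let $\gamma$ be a smooth embedded closed timelike curve in a spacetime $(\M,g)$. There are open sets $\gamma\subset U\Subset U'\Subset\M$ such that, for every smooth metric $g'$ sufficiently $C^1$-close to $g$ on $U'$, the spacetime $(U,g')$ has an F-local algebra with a quasifree Hadamard state.
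\end{corollary}
\begin{proof}
Parametrize $\gamma$ by proper time, with period $\ell$, and let $e_1,\dots,e_n$ be an orthonormal normal frame which is parallel for the normal connection. The map $\Xi(t,\bx):=\exp_{\gamma(t)}\sum_ix^ie_i(t)$ is invariant under $(t,\bx)\mapsto(t+\ell,A\bx)$ for some $A\in O(n)$. For small $a>0$ it embeds the corresponding quotient of $\Z_{3a}$ in $\M$. The metric $\Xi^*g$ equals $\eta$ on the axis, and its first derivatives are bounded uniformly in $t$.

The metric $g_a$ with components $(\Xi^*g)_{bc}(at,a\bx)$ is isometric to $a^{-2}\Xi^*g$. It has period $\ell/a$, and $\|g_a-\eta\|_{C^1(\Z_2)}=O(a)$. A constant rescaling of the metric only changes the mass, and $\varepsilon$ in Theorem \ref{thm:exist} does not depend on the mass. For small $a$ that theorem applies, with $R=1$ and $T_0=5$, to $g_a$ and to all $C^1$-close invariant metrics. Take $U=\Xi(\Z_a)$ and $U'=\Xi(\Z_{2a})$.
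\end{proof}

We can now show that the constant $4$ in Theorem \ref{thm:exist} is optimal.

\begin{theorem}\label{thm:threshold}
Let $\cG$ be the space of Lorentzian metrics on $(\RR/T\ZZ)\times\RR^n$ for which $\partial_t$ is timelike, with the weak or the Whitney $C^\infty$ topology, and let $\M_R=(\RR/T\ZZ)\times B_R$. For every $R\neq T/4$ there is an open neighbourhood $\mathcal U\subset\cG$ of $\eta$ with the following property.
\begin{itemize}
\item[(1)] If $R<T/4$, then $(\M_R,g)$ has an F-local algebra with a quasifree Hadamard state for every $g\in\mathcal U$.
\item[(2)] If $R>T/4$, then $(\M_R,g)$ is not F-quantum compatible for generic $g\in\mathcal U$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (1) is Theorem \ref{thm:exist} with $T_0=T$ and $A=\Id$. For (2), by Theorem \ref{thm:nogo} it suffices to find an echo point of $(\M_R,g)$ whenever $\varepsilon:=\|g-\eta\|_{C^1(\M_{2R})}$ is small.

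Lift $g$ and interpolate with $\eta$ outside $\Z_R$, as after Theorem \ref{thm:exist}. This gives a tame metric for which $|\bx|^2$ is convex along null geodesics, by the proof of Lemma \ref{lem:geom}\,(1). Fix $0<\delta<\min\{R-T/4,\,T/2\}$ and put $q:=(0,-\frac T4\mathbf e_1)$. The null geodesic leaving $q$ with spatial velocity a positive multiple of $\mathbf e_1$ satisfies $\bx(t)=(t-\frac T4)\mathbf e_1+O(\varepsilon)$ for $0\leq t\leq T$. For small $\varepsilon$ it lies in $I^-(\sigma q)$ at time $T/2-\delta$, and outside $J^-(\sigma q)$ at time $T/2+\delta$. In between it meets $J^-(\sigma q)\setminus I^-(\sigma q)$ at a point $p\in\Z_R$, which is joined to $\sigma q$ by a null geodesic. By convexity both segments stay in $\Z_R$. The projections of $p$ and $q$ are distinct, so the projection of $q$ is an echo point of $(\M_R,g)$.
\end{proof}

\begin{remark}
For $T/(3\sqrt3)<R<T/4$, the flat tube $\M_R$ contains closed future-directed curves made of three null geodesic segments, lying over equilateral triangles of perimeter $T$. It is nevertheless stably compatible. Thus light which returns to its emission event after two reflections does not by itself obstruct stable F-locality.
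\end{remark}

\section{Conclusion and future outlook}\label{sec:concl}

We have seen that generic perturbations of the spacelike cylinder are not F-quantum compatible, but that closed timelike curves alone do not force this behaviour. We end with three questions which our results do not answer.

\paragraph*{Complete spacetimes.}
The stable examples of Section \ref{sec:exist} are extendible and geodesically incomplete, and the construction uses the freedom to send waves in through their boundary.
\begin{question}
Is there a null geodesically complete spacetime, satisfying the null convergence condition and containing closed timelike curves, whose F-quantum compatibility is stable?
\end{question}
By Theorem \ref{thm:nogo}, generic metrics near such an example would have no echo point.

\paragraph*{Individual metrics.}
The proof of Theorem \ref{thm:nogo} does not decide whether a given perturbation of the cylinder is compatible. In dimension two, Fewster \cite{Few} conjectured that the flat cylinder is the only compatible one for massive fields.
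\begin{question}
For $m>0$ and $d\geq3$, must an F-quantum compatible, small, compactly supported perturbation of the spacelike cylinder be flat?
\end{question}

\paragraph*{The critical tube.}
For $R=T/4$ the flat tube has no echo point, while every larger tube has one.
\begin{question}
Is the compatibility of $\M_{T/4}$ stable under small compactly supported conformal perturbations?
\end{question}

\end{document}
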